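\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[M\"obius- and Liouville-signed partition numbers]{A short proof of the asymptotic formulae for the M\"obius- and Liouville-signed partition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weight each partition of $n$ by the product of the values of $f$ at its parts, and let $p(n,f)$ be the total weight. Daniels used the circle method to obtain two-term asymptotic formulae for $p(n,\mu)$ and $p(n,\lambda)$, where $\mu$ and $\lambda$ are the M\"obius and Liouville functions. We prove both formulae by one short argument. The analysis of major and minor arcs is replaced by a positivity inequality, which works because more than half of all integers are squarefree. The relative error in each term improves from $O(n^{-1/5})$ to $O(n^{-1/2})$.
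\end{abstract}
\maketitle

\section{Introduction}

Given $f:\mathbb N\to\{0,\pm1\}$, the \emph{signed partition numbers} of Daniels \cite{Dan} are
\[
p(n,f)=\sum_{\substack{x_1\ge\cdots\ge x_k\ge1\\ x_1+\cdots+x_k=n}}f(x_1)\cdots f(x_k).
\]
In this paper $f$ is either the M\"obius function $\mu$ or the Liouville function $\lambda$. We handle the two together by writing $\delta$ for the density of the support of $f$ and putting $c=\delta\zeta(2)/4$. Thus
\[
(\delta,c)=\Big(\frac6{\pi^2},\frac14\Big)\quad\text{if }f=\mu,\qquad\qquad
(\delta,c)=\Big(1,\frac{\pi^2}{24}\Big)\quad\text{if }f=\lambda.
\]
Our purpose is to give a simpler proof of Theorems 1.1--1.5 of \cite{Dan}. The first of these describes the size of $p(n,f)$.

\begin{theorem}\label{thm:size}
For every $\varepsilon>0$ one has $p(n,f)=O\big(e^{(2+\varepsilon)\sqrt{cn}}\big)$. As $n\to\infty$ through even values, $\log p(n,f)\sim2\sqrt{cn}$.
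\end{theorem}

The finer results are expressed through the functions
\[
\Phi(z)=\prod_{n\ge1}\frac1{1-f(n)z^n}=1+\sum_{n\ge1}p(n,f)z^n,
\qquad
\Psi(z)=\sum_{k,n\ge1}\frac{f(n)^k}{k}z^{nk},
\]
which are holomorphic for $|z|<1$ and satisfy $\Phi=\exp\Psi$. Write $\Psi^{(j)}$ for the $j$th derivative, and put $\Psi_{(j)}=(z\partial_z)^j\Psi$. There is one saddle point near $z=1$ and another near $z=-1$, determined by
\begin{equation}\label{eq:sp}
\Psi_{(1)}(\rho)=x\qquad\text{and}\qquad\Psi_{(1)}(-\rho_*)=x.
\end{equation}
The next statement combines \cite[Thms.~1.2 and 1.4]{Dan}.

\begin{theorem}\label{thm:rel}
For large $x$, the equations \eqref{eq:sp} have unique solutions $\rho,\rho_*\in(0,1)$. Fix $A>0$ and an integer $j\ge0$, and let $u$ be either $\rho$ or $\rho_*$. Then, for both signs,
\begin{align*}
-x\log u&=\sqrt{cx}\,\big[1+O((\log x)^{-A})\big],\\
\Psi_{(j)}(\pm u)&=j!\,c^{(1-j)/2}x^{(j+1)/2}\big[1+O((\log x)^{-A})\big],\\
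(\pm1)^j\Psi^{(j)}(\pm u)&=j!\,c^{(1-j)/2}x^{(j+1)/2}\big[1+O((\log x)^{-A})\big].
\end{align*}
\end{theorem}

As in \cite{Dan}, we allow real arguments by way of Cauchy's integral. With $e(\alpha)=e^{2\pi i\alpha}$, set
\begin{equation}\label{eq:p}
p(x,f)=r^{-x}\int_{-1/4}^{3/4}\Phi(re(\alpha))e(-x\alpha)\,d\alpha.
\end{equation}
For integer $x$ this is the signed partition number, whatever the radius $r\in(0,1)$. For other $x$ a radius must be chosen. We permit any $r=r(x)$ with $-\log r\sim\sqrt{c/x}$, such as $\rho$ or $\rho_*$. The interval of integration is discussed in Remark~\ref{rem:real}.

The main theorem contains \cite[Thms.~1.3 and 1.5]{Dan}, where the error terms are $O(x^{-1/5})$.

\begin{theorem}\label{thm:main}
As $x\to\infty$,
\[
p(x,f)=\frac{\rho^{-x}\Phi(\rho)}{\sqrt{2\pi\Psi_{(2)}(\rho)}}\big[1+O(x^{-1/2})\big]
+e^{-\pi ix}\frac{\rho_*^{-x}\Phi(-\rho_*)}{\sqrt{2\pi\Psi_{(2)}(-\rho_*)}}\big[1+O(x^{-1/2})\big].
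\]
\end{theorem}

By Theorem~\ref{thm:rel}, each fraction here is positive and equals $\exp((2+o(1))\sqrt{cx})$. The two are added when $x$ is an even integer, so Theorem~\ref{thm:size} follows.

We now compare our argument with earlier work. The proof in \cite{Dan} follows Vaughan's treatment of partitions into primes \cite{Vau08} and evaluates $\Psi$ asymptotically all around the circle. For $\mu$, the minor arcs require the Br\"udern--Perelli bound for exponential sums over squarefree numbers \cite{BP}. The major arcs require the distribution of squarefree numbers in progressions and an identity from \cite{Vau05}. The arcs at $\pm1$ are treated by Mellin transforms and the zero-free region of $\zeta$. A second dissection is then made for $\lambda$.

We use none of these steps. Away from $\pm1$ it suffices to show that $\Re\Psi$ falls short of its peak by a constant factor, and Lemma~\ref{lem:gap} obtains this from positivity and a geometric series. Near $\pm1$, partial summation and Cauchy's inequalities give all the derivatives. The only arithmetic theorem we quote is Davenport's classical bound \eqref{eq:Dav}, on which \cite{Dan} also relies.

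Three ideas are taken from \cite{Dan}: splitting $\Psi$ by the parity of $k$, bounding the odd part by Davenport's theorem, and using a separate radius on each half of the circle. The passage from $\mu$ to $\lambda$ in Lemma~\ref{lem:arith} is due to Bateman and Chowla \cite{BC}. Exploiting the nonnegativity of $1-\cos$ is traditional for partitions with nonnegative weights; see Roth and Szekeres \cite{RS}. In that setting, Tenenbaum, Wu and Li \cite{TWL} and Debruyne and Tenenbaum \cite{DT} replaced circle method proofs by direct saddle-point arguments, and Onggarbay and Yeliussizov \cite{OY} have extended this approach to weights such as $\mu^2$. Those results do not cover the signed products considered here. Our final Gaussian calculation is standard and is of the same kind as in \cite{DT}.

\section{Notation and structure}

We write $s=\sigma+it$ with $\sigma>0$, and $X=1/\sigma$. The number $A>0$ is arbitrary but fixed. Implied constants may depend on $A$ and on the order $j$ of a derivative. Put
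\[
S_f(y,\theta)=\sum_{n\le y}f(n)e(n\theta),\qquad
F_0(z)=\sum_{n\ge1}f(n)^2z^n,\qquad F_1(z)=\sum_{n\ge1}f(n)z^n.
\]
Since $f$ takes values in $\{0,\pm1\}$, we have $\Psi=\Psi_0+\Psi_1$, where
\[
\Psi_0(z)=\sum_{k\text{ even}}\frac{F_0(z^k)}k,\qquad
\Psi_1(z)=\sum_{k\text{ odd}}\frac{F_1(z^k)}k.
\]
Note that $\Psi_0$ is an even function with nonnegative Taylor coefficients.

Davenport's theorem \cite{Dav} states that
\begin{equation}\label{eq:Dav}
S_\mu(y,\theta)\ll y(\log y)^{-A}\qquad\text{uniformly for }y\ge2\text{ and }\theta\in\mathbb R.
\end{equation}

\subsection*{Structure}
Section~\ref{sec:parts} estimates $\Psi_0$ and $\Psi_1$. Section~\ref{sec:princ} differentiates these estimates near $\pm1$ and proves Theorem~\ref{thm:rel}. Section~\ref{sec:gap} bounds $\Re\Psi$ elsewhere, and Section~\ref{sec:main} evaluates the integral \eqref{eq:p}.

\section{The even and odd parts}\label{sec:parts}

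We first put the arithmetic information in a form valid for all $y>0$, so that no sum over $k$ will have to be truncated.

\begin{lemma}\label{lem:arith}
Uniformly for $y>0$, $X\ge4$ and $\theta\in\mathbb R$,
\begin{align}
\sum_{n\le y}f(n)^2&=\delta y+O(y^{1/2}),\label{eq:count}\\
S_f(y,\theta)&\ll y(\log X)^{-A}+X^{1/8}y^{3/4}.\label{eq:S}
\end{align}
\end{lemma}

\begin{proof}
For $\lambda$, the error in \eqref{eq:count} is at most $\min(1,y)\le y^{1/2}$. For $\mu$, the identity $\mu(n)^2=\sum_{d^2\mid n}\mu(d)$ turns the sum into $\sum_d\mu(d)\lfloor y/d^2\rfloor$. This differs from $y/\zeta(2)$ by at most $\sum_d\min(1,y/d^2)\le2y^{1/2}$.

For $\mu$, the bound \eqref{eq:S} follows from \eqref{eq:Dav} if $y\ge X^{1/2}$, and from $|S_\mu(y,\theta)|\le y$ otherwise. The identity $\lambda(n)=\sum_{d^2\mid n}\mu(n/d^2)$ gives
\[
S_\lambda(y,\theta)=\sum_{d\ge1}S_\mu(y/d^2,d^2\theta).
\]
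As $\sum d^{-2}$ and $\sum d^{-3/2}$ converge, \eqref{eq:S} holds for $\lambda$ too.
\end{proof}

\begin{lemma}\label{lem:parts}
For all $s$ with $\sigma>0$,
\begin{equation}\label{eq:even}
F_0(e^{-s})=\frac\delta s+O(|s|X^{3/2}),\qquad
\Psi_0(\pm e^{-s})=\frac cs+O(|s|X^{3/2}).
\end{equation}
If $X\ge4$ then, uniformly in $t$,
\begin{equation}\label{eq:odd}
\Psi_1(\pm e^{-s})\ll X(\log X)^{-A}.
\end{equation}
\end{lemma}

\begin{proof}
Partial summation and \eqref{eq:count} give
\[
F_0(e^{-s})=s\int_0^\infty\big(\delta y+O(y^{1/2})\big)e^{-sy}\,dy=\frac\delta s+O(|s|\sigma^{-3/2}).
\]
Applying this with $ks$ in place of $s$, we obtain
\[
\Psi_0(\pm e^{-s})=\sum_{k\text{ even}}\Big(\frac\delta{k^2s}+O(k^{-3/2}|s|X^{3/2})\Big)=\frac cs+O(|s|X^{3/2}).
\]
Next write $z=\pm e^{-s}=e^{-1/X}e(\alpha)$. Partial summation and \eqref{eq:S} give
\[
F_1(z^k)=\frac kX\int_0^\infty S_f(y,k\alpha)e^{-ky/X}\,dy
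\ll\frac{X}{k(\log X)^A}+\frac{X^{7/8}}{k^{3/4}}.
\]
Dividing by $k$ and summing over odd $k$ proves \eqref{eq:odd}.
\end{proof}

\section{The principal arcs and the proof of Theorem \ref{thm:rel}}\label{sec:princ}

\begin{lemma}\label{lem:der}
Fix $j\ge0$. For large $X$ and $|t|\le\sigma$,
\[
\Psi_{(j)}(\pm e^{-s})=\frac{j!\,c}{s^{j+1}}+O\big(X^{j+1}(\log X)^{-A}\big).
\]
\end{lemma}

\begin{proof}
On the disc $|w-s|\le\sigma/2$ we have $\sigma/2\le\Re w\le|w|\le2\sigma$. By Lemma~\ref{lem:parts}, the holomorphic function $\Psi(\pm e^{-w})-c/w$ is $O(X(\log X)^{-A})$ there. By Cauchy's inequality, its $j$th derivative at $s$ is $O(X^{j+1}(\log X)^{-A})$. The lemma follows because $z\partial_z=-\partial_s$ when $z=\pm e^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Fix a sign and put $h(v)=\Psi_{(1)}(\pm v)$, a continuous real function on $[0,1)$. By Lemma~\ref{lem:der}, $h(v)\to\infty$ as $v\to1$, and $h'(v)=\Psi_{(2)}(\pm v)/v$ is positive on some interval $[v_0,1)$. Hence, for $x>\max_{[0,v_0]}h$, the equation $h(u)=x$ has exactly one solution $u\in(0,1)$, and $u\to1$ as $x\to\infty$.

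Write $u=e^{-\tau}$. Lemma~\ref{lem:der} gives $x=c\tau^{-2}[1+O((\log(1/\tau))^{-A})]$. Thus $\log(1/\tau)\sim\frac12\log x$, and
\begin{equation}\label{eq:tau}
\tau=\sqrt{c/x}\,\big[1+O((\log x)^{-A})\big].
\end{equation}
This is the first relation. Substituting it in Lemma~\ref{lem:der}, with either sign, gives the second. Finally, with $D=z\partial_z$ we have $z^j\partial_z^j=D(D-1)\cdots(D-j+1)$, so
\[
(\pm u)^j\Psi^{(j)}(\pm u)=\Psi_{(j)}(\pm u)+O(x^{j/2}).
\]
Since $u^j=1+O(x^{-1/2})$, the third relation follows.
\end{proof}

\section{The nonprincipal arcs}\label{sec:gap}

We have seen that $\Psi(\pm e^{-\sigma})\sim cX$. The following lemma shows that these two peaks dominate the rest of the circle.

\begin{lemma}\label{lem:gap}
For each $\eta\in(0,1)$ there is a $\kappa>0$ such that, for all large $X$,
\[
\Re\Psi(\pm e^{-s})\le(c-\kappa)X\qquad(\eta\sigma\le|t|\le\pi/2).
\]
\end{lemma}

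\begin{proof}
Since $\Psi_1(\pm e^{-s})=o(X)$ by \eqref{eq:odd}, and $\Psi_0$ is even, it is enough to prove such a bound for $\Re\Psi_0(e^{-s})$. If $\eta\sigma\le|t|\le10\sigma$, then \eqref{eq:even} gives
\[
\Re\Psi_0(e^{-s})=\frac{c\sigma}{\sigma^2+t^2}+O(X^{1/2})\le\frac{cX}{1+\eta^2}+O(X^{1/2}),
\]
which suffices.

Suppose now that $10\sigma\le|t|\le\pi/2$, and consider
\[
\Delta=\Psi_0(e^{-\sigma})-\Re\Psi_0(e^{-s})
=\sum_{k\text{ even}}\frac1k\sum_{n\ge1}f(n)^2e^{-nk\sigma}(1-\cos nkt).
\]
Every term is nonnegative, so we may discard all but those with $k=2$. We also have
\[
f(n)^2(1-\cos2nt)\ge2f(n)^2-1-\cos2nt,
\]
since the left side minus the right side is $(1-f(n)^2)(1+\cos2nt)$. Summing two geometric series, we find that
\[
\Delta\ge F_0(e^{-2\sigma})-\frac1{2(e^{2\sigma}-1)}-\frac1{2|e^{2s}-1|}.
\]
Here $e^{2\sigma}-1\ge2\sigma$, and
\[
|e^{2s}-1|\ge|\Im(e^s-e^{-s})|\ge2|\sin t|\ge|t|\ge10\sigma.
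\]
Hence, by \eqref{eq:even},
\[
\Delta\ge\frac X2\Big(\delta-\frac12-\frac1{10}\Big)+O(X^{1/2}).
\]
As $\pi^2<10$, we have $\delta\ge6/\pi^2>6/10$, so the coefficient of $X$ is positive. Since $\Psi_0(e^{-\sigma})=cX+O(X^{1/2})$, the proof is complete.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Write $r=e^{-\omega}$ and split \eqref{eq:p} at $\alpha=1/4$. Substitute $s=\omega-2\pi i\alpha$ in the first half and $s=\omega-2\pi i(\alpha-\frac12)$ in the second. This gives
\begin{equation}\label{eq:split}
p(x,f)=I_++e^{-\pi ix}I_-,\qquad
I_\pm=\frac1{2\pi i}\int_{\omega-i\pi/2}^{\omega+i\pi/2}\Phi(\pm e^{-s})e^{xs}\,ds.
\end{equation}
Theorem~\ref{thm:main} is therefore a consequence of the following proposition.

\begin{proposition}\label{prop:half}
Let $u=\rho$ for the sign $+$, and $u=\rho_*$ for the sign $-$. As $x\to\infty$,
\[
I_\pm=\frac{u^{-x}\Phi(\pm u)}{\sqrt{2\pi\Psi_{(2)}(\pm u)}}\big[1+O(x^{-1/2})\big].
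\]
\end{proposition}

\begin{proof}
Write $u=e^{-\tau}$, so that $\tau\sim\omega\sim\sqrt{c/x}$ by \eqref{eq:tau}. Put
\[
G(s)=\Psi(\pm e^{-s})-\Psi(\pm u)+x(s-\tau),\qquad V=G''(\tau)=\Psi_{(2)}(\pm u).
\]
We must show that
\begin{equation}\label{eq:goal}
\frac1{2\pi i}\int_{\omega-i\pi/2}^{\omega+i\pi/2}e^{G(s)}\,ds=\frac1{\sqrt{2\pi V}}+O(\tau V^{-1/2}).
\end{equation}

We have $G(\tau)=0$, and $G'(\tau)=0$ by \eqref{eq:sp}. Lemma~\ref{lem:der} shows that $V\sim2c\tau^{-3}$, and that $G^{(j)}(\tau+it)\ll\tau^{-j-1}$ for $j=3,4$ and $|t|\le\tau$. For these $t$, Taylor's theorem gives
\[
G(\tau+it)=-\tfrac12Vt^2+R(t),\qquad R(t)=bt^3+O(\tau^{-5}t^4)\ll\tau^{-4}|t|^3,
\]
where $b=-iG'''(\tau)/6$. We may thus fix $\eta\in(0,1)$, independent of $x$, such that $|R(t)|\le\frac14Vt^2$ for $|t|\le\eta\tau$.

By Cauchy's theorem, we may replace the path in \eqref{eq:goal} by the polygonal path through
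\[
\omega-i\pi/2,\qquad\tau-i\pi/2,\qquad\tau+i\pi/2,\qquad\omega+i\pi/2.
\]
Outside the central segment from $\tau-i\eta\tau$ to $\tau+i\eta\tau$, the points of this path satisfy $\eta\sigma\le|t|\le\pi/2$ and, uniformly, $\sigma\sim\tau$. Since $\Psi(\pm u)\sim c/\tau$ and $x\sim c/\tau^2$, Lemma~\ref{lem:gap} gives
\[
\Re G(s)\le\frac{c-\kappa}\sigma-\Psi(\pm u)+x(\sigma-\tau)=\frac{-\kappa+o(1)}\tau
\]
at these points. They contribute $O(e^{-\kappa/(2\tau)})$, which is $O(\tau V^{-1/2})$.

On the central segment we use $|e^R-1-R|\le|R|^2e^{|R|}$ to obtain
\[
e^{G(\tau+it)}=e^{-Vt^2/2}(1+bt^3)+O\big((\tau^{-5}t^4+\tau^{-8}t^6)e^{-Vt^2/4}\big).
\]
The term $bt^3$ is odd and integrates to zero. The error term integrates to
\[
O\big(\tau^{-5}V^{-5/2}+\tau^{-8}V^{-7/2}\big)=O(\tau V^{-1/2}).
\]
Finally,
\[
\frac1{2\pi}\int_{-\eta\tau}^{\eta\tau}e^{-Vt^2/2}\,dt=\frac1{\sqrt{2\pi V}}+O\big(V^{-1/2}e^{-V\eta^2\tau^2/4}\big).
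\]
As $V\tau^2\sim2c/\tau$, this proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:real}
In \cite{Dan} the integral \eqref{eq:p} is written over $[0,1]$, which makes no difference for integer $x$. The proof there, however, treats $\alpha$ near $1$ as $\alpha$ near $0$, and cuts the circle at $\pm i$. For noninteger $x$ this amounts to integrating over $[-\frac14,\frac34]$, as we have done.

Our proof also covers the literal interval $[0,1]$ with $r=\rho$. The part $-\frac14\le\alpha\le0$ of $I_+$ is then multiplied by $e(-x)$. The term $bt^3$ no longer cancels, and contributes a relative error $O(\tau^{-4}V^{-3/2})=O(x^{-1/4})$. With that convention, the first bracket in Theorem~\ref{thm:main} becomes $\frac12(1+e(-x))+O(x^{-1/4})$ and the second is unchanged.
\end{remark}

\end{document}
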